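# A short proof that Gorenstein broken circuit complexes and Orlik–Terao algebras are complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that broken circuit complexes and Orlik–Terao algebras are Gorenstein exactly when they are complete intersections, and characterized the matroids involved by two equations on the $h$-vector. We give short elementary proofs of these theorems in full. For a given order, the generators of the complete intersection are read off from the lexicographically first basis. The $h$-vector characterization follows from one deletion–contraction identity at a maximal proper connected flat.

## 1. Results and prior work

Let $M$ be a loopless matroid of rank $r$ on a linearly ordered set $E$ with $n$ elements. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$.

A *broken circuit* is a circuit with its least element removed. The *broken circuit complex* $\Delta$ consists of the subsets of $E$ that contain no broken circuit. (A loop would make $\Delta$ void, which is a trivial case.) A complex is *Gorenstein*, or a *complete intersection*, if its Stanley–Reisner ring over a fixed, arbitrary field $K$ has that property. The lexicographically first basis of $M$ is
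$$B=\{e\in E:\ e\notin \operatorname{cl}\{f\in E: f<e\}\}.$$

**Theorem A.** *The following are equivalent.*

1. *$\Delta$ is Gorenstein.*
2. *The link of every vertex of $\Delta$ is Gorenstein.*
3. *Every one-dimensional link in $\Delta$ is Gorenstein.*
4. *Every one-dimensional link in $\Delta$ is a complete intersection.*
5. *The link of every vertex of $\Delta$ is a complete intersection.*
6. *$\Delta$ is a complete intersection.*
7. *For each $b\in B$, the set $B-b$ lies in at most two facets of $\Delta$.*
8. *$M$ has $n-r$ pairwise disjoint broken circuits.*

The $h$-vector $(h_0,\dots,h_s)$ of $\Delta$, where $h_s\neq0$, does not depend on the order. Put $h_i=0$ for $i<0$ and for $i>s$.

Suppose that a set $C$ with $|C|\geq 3$ meets the ground set of a matroid $L$ in one element $c$. The *parallel connection* of $L$ with the circuit $C$ is the matroid on their union with the following circuits: those of $L$, the set $C$, and the sets $(C\cup D)-c$ for circuits $D$ of $L$ containing $c$. A *polygon tree* is a matroid obtained from a single coloop by zero or more such operations. In other words, it is a coloop or an iterated parallel connection of matroids $U_{m,m+1}$ with $m\ge2$.

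**Theorem B.** *For a simple matroid $M$, the following are equivalent.*

1. *$\Delta$ is a complete intersection for some order of $E$.*
2. *$h_i=h_{s-i}$ for all $i$.*
3. *$h_0=h_s$ and $h_1=h_{s-1}$.*
4. *Every connected component of $M$ is a polygon tree.*

Let $\mathcal A$ be an essential central arrangement over $K$, with hyperplanes defined by linear forms $\alpha_1,\dots,\alpha_n$. Its *Orlik–Terao algebra* is $\mathbf C(\mathcal A)=K[1/\alpha_1,\dots,1/\alpha_n]$.

**Theorem C.** *The following are equivalent.*

1. *$\mathbf C(\mathcal A)$ is a complete intersection.*
2. *$\mathbf C(\mathcal A)$ is Gorenstein.*
3. *The matroid of $\mathcal A$ satisfies the conditions of Theorem B.*

### Previous proofs

Apart from conditions A(7) and A(8), these are Theorems 1.1–1.3 of Le [7]. Earlier, Le and Römer [9] had characterized the complete intersections in terms of circuits, and had proved A(1)⇒A(6) in codimension three.

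Le's proof of Theorem A is the only one I know. It uses the shellability of $\Delta$, Hochster's characterization of Gorenstein complexes, an analysis of the polygons that occur as links, and the Terai–Yoshida classification of locally complete intersection complexes [14].

Le's proof of Theorem B uses:

- Brylawski's theorem that matroids with beta invariant one are series–parallel networks [2];
- Dirac's theorem that such networks, when simple, have a vertex of degree two;
- decomposition into parallel irreducible matroids;
- Stanley's inequalities for Cohen–Macaulay domains [12], applied to an Orlik–Terao algebra.

Le later expressed $h_{s-1}-h_1$ for a series–parallel network in terms of an ear decomposition of its graph [8].

### What is new

The proofs below use none of the tools just listed.

Theorem A is proved directly from the closure operator, together with the fact that links inherit the Gorenstein property. The proof also yields criteria (7) and (8), which I have not seen stated before. Criterion (7) decides the Gorenstein property by inspecting only $r$ faces.

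The hard implication of Theorem B is proved by one short induction, with no graphs, representations or commutative algebra.

Some ingredients are known. Lemma 1 is a form of the standard greedy argument for broken circuit complexes (compare [1]). Lemma 3 gives a direct proof of a known feature of series–parallel matroids (compare [2, 10]). Removing a series class to study these $h$-vectors is a technique of Swartz [13], also used in [6]. The inequality in Proposition 4 goes back to Brylawski (see [13, Theorem 5.1]); here one induction proves it and settles the case of equality. The order used for B(4)⇒B(1) and the deduction of Theorem C follow [7].

### Standard facts used

Besides elementary matroid theory, we use the following.

**(F1)** Complete intersections are Gorenstein. A standard graded Gorenstein algebra has a symmetric $h$-vector. Links in a Gorenstein complex are Gorenstein, by localization [5, Proposition 5.6].

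**(F2)** Let $H_M(t)=T_M(t,0)$, where $T_M$ is the Tutte polynomial. For loopless $M$ we have $H_M(t)=\sum_i h_it^{r-i}$. The polynomial $H_M$ has nonnegative integer coefficients and is multiplicative over direct sums. It equals $t$ for a coloop, vanishes if $M$ has a loop, and has constant term zero if $E\ne\emptyset$. If $e$ is neither a loop nor a coloop, then $H_M=H_{M\setminus e}+H_{M/e}$. See [1, 3].

**(F3)** The coefficient $\beta(M)$ of $t$ in $H_M$ is positive if $M$ is nonempty, loopless and connected [4].

The last fact is needed only for Theorem C.

**(F4)** Write $\mathbf C(\mathcal A)=K[x_1,\dots,x_n]/I$, where $x_i\mapsto1/\alpha_i$. For every order of the hyperplanes, the Stanley–Reisner ideal of $\Delta$ is an initial ideal of $I$. This is [11, Theorem 4]; the closing remark of that paper covers arbitrary fields.

## 2. Proof of Theorem A

Faces of $\Delta$ are independent, since every circuit contains a broken circuit.

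**Lemma 1.** *Every face $F$ of $\Delta$ lies in an $r$-element face contained in $F\cup B$. In particular, $B\in\Delta$.*

*Proof.* Suppose $|F|<r$, and let $y$ be the least element outside $\operatorname{cl}F$. All smaller elements lie in $\operatorname{cl}F$, so $y\in B$.

Suppose $F+y$ contains a broken circuit $C-c$, where $c=\min C$. Since $F$ is a face, $y\in C-c$. Thus $c<y$, so $c\in\operatorname{cl}F$. This gives $y\in\operatorname{cl}(C-y)\subseteq\operatorname{cl}F$, a contradiction. Hence $F+y$ is a face, and we repeat. Taking $F=\emptyset$ gives the last assertion. ∎

**Lemma 2.** *If $N_1,\dots,N_{n-r}$ are pairwise disjoint broken circuits, then every broken circuit contains one of them.*

*Proof.* Choose $c_i<\min N_i$ such that $N_i+c_i$ is a circuit.

We first show that a set $X$ containing no $N_i$ is independent. Choose $z_i\in N_i\setminus X$, and put $Y=E\setminus\{z_1,\dots,z_{n-r}\}$. Then $X\subseteq Y$ and $|Y|=r$. If $Y$ did not span, the least element outside $\operatorname{cl}Y$ would be some $z_i$. But $N_i-z_i\subseteq Y$ and $c_i<z_i$, so
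$$z_i\in\operatorname{cl}(N_i-z_i+c_i)\subseteq\operatorname{cl}Y,$$
a contradiction. Thus $Y$ is a basis and $X$ is independent.

Now let $N$ be any broken circuit, and put $y=\min\operatorname{cl}N$. Then $y<\min N$, so $N+y$ is dependent and therefore contains some $N_i$. We have $c_i\in\operatorname{cl}N_i\subseteq\operatorname{cl}N$, so $y\le c_i<\min N_i$. Hence $y\notin N_i$, and $N_i\subseteq N$. ∎

**Each of (1)–(6) implies (7).** If $r\le1$, then $B$ is the only facet. So let $r\geq2$, put $R=B-b$, and choose $v\in R$.

The complex $\operatorname{link}R$ is a link in each of $\Delta$, $\operatorname{link}\{v\}$ and $\operatorname{link}(R-v)$, and the last of these is one-dimensional. By (F1), each of (1)–(6) therefore makes $\operatorname{link}R$ Gorenstein.

This link consists of $p$ isolated points, where $p$ is the number of facets containing $R$. Its ring is $K[x_1,\dots,x_p]/(x_ix_j:i\ne j)$. Modulo the nonzerodivisor $x_1+\dots+x_p$, the maximal ideal has square zero and vector space dimension $p-1$. An Artinian Gorenstein local ring has a one-dimensional socle, so $p\le2$.

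**(7) implies (8).** For each of the $n-r$ elements $e\notin B$, define
$$N_e=\{y\in B+e:\ B+e-y\in\Delta\}.$$
Every proper subset of $N_e$ is a face, by this definition. If $N_e$ itself were a face, Lemma 1 would extend it to a face $B+e-y$ with $y\in (B+e)\setminus N_e$, contrary to the definition. So $N_e$ is a minimal nonface, and hence a broken circuit.

Suppose $b\in N_e\cap N_f$ with $e\neq f$. Then $b\in B$, and $B-b$ lies in the three facets $B$, $B-b+e$ and $B-b+f$. This contradicts (7), so the sets $N_e$ are pairwise disjoint.

**(8) implies each of (1)–(6).** Let $N_1,\dots,N_{n-r}$ be pairwise disjoint broken circuits, and let $F$ be a face. By Lemma 2, the minimal nonfaces of $\operatorname{link}F$ in $E\setminus F$ are the sets $N_i\setminus F$. These are nonempty and pairwise disjoint, so their monomials form a regular sequence. Thus every link, including $\Delta=\operatorname{link}\emptyset$, is a complete intersection, and hence Gorenstein. ∎

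## 3. Proof of Theorem B

Call a nonempty set $X\subseteq E$ *connected* if $M|X$ is connected, that is, if any two distinct elements of $X$ lie in a circuit contained in $X$. The union of two intersecting connected sets is connected. Consequently:

> (∗) In a loopless matroid, if $X$ is connected and $X\subseteq Y\subseteq\operatorname{cl}X$, then $Y$ is connected.

Indeed, each $y\in Y\setminus X$ lies in a circuit contained in $X+y$, and that circuit meets $X$.

**Lemma 3.** *Let $M$ be simple and connected, with $|E|\ge2$ and $\beta(M)=1$. Let $F$ be maximal among the connected flats other than $E$, and put $S=E\setminus F$. Then $|S|\ge2$, and every circuit that meets $S$ contains $S$ and meets $F$.*

*Proof.* Such an $F$ exists because singletons are connected flats. Call a circuit *crossing* if it meets both $F$ and $S$. If $C$ is crossing, then $F\cup C$ is connected. By (∗) and the maximality of $F$, it also spans $M$.

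Fix $g\in S$. Since $M$ is connected, some crossing circuit $C$ contains $g$. The set $F$ remains connected in $M/g$, because $g\notin\operatorname{cl}F$. The set $C-g$ is a circuit of $M/g$ that meets $F$. So $F\cup(C-g)$ is a connected spanning set of $M/g$. Since $M$ is simple, $M/g$ is loopless, and (∗) shows that it is connected.

If some crossing circuit $C'$ avoided $g$, then (∗) applied to $F\cup C'$ would show that $M\setminus g$ is connected too. By (F2) and (F3), this would give
$$\beta(M)=\beta(M\setminus g)+\beta(M/g)\ge2.$$
Hence every crossing circuit contains all of $S$.

In particular, $S$ is a proper subset of a circuit, so it is independent. Every circuit meeting $S$ is therefore crossing. Finally, if $S=\{g\}$, a crossing circuit would put $g$ in $\operatorname{cl}F=F$. So $|S|\geq2$. ∎

Let $\gamma(M)$ be the coefficient of $t^2$ in $H_M$, and let $\nu(M)=n-r$ be the nullity of $M$.

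**Proposition 4.** *If $M$ is simple and connected and $\beta(M)=1$, then $\gamma(M)\ge\nu(M)$. If equality holds, then $M$ is a polygon tree.*

*Proof.* We use induction on $|E|$. A coloop is a polygon tree and has $\gamma=\nu=0$.

For $|E|\ge2$, take $F$ and $S=\{e_1,\dots,e_m\}$ from Lemma 3. Put
$$L=M|F,\qquad M_j=M/\{e_{j+1},\dots,e_m\}\quad(1\le j\le m).$$
Every circuit of $M$ contains $S$ or avoids it. So the circuits of $M_j$ are those of $M$, with $S$ replaced by $\{e_1,\dots,e_j\}$ wherever it occurs. Each of them meets $F$. It follows that $M_j$ is connected and loopless, and that $M_j\setminus e_j$ is the direct sum of $L$ and $j-1$ coloops.

Deletion–contraction gives $H_{M_j}=H_{M_{j-1}}+t^{j-1}H_L$ for $j\geq2$. Summing over $j$,
$$H_M=H_{M_1}+(t+\dots+t^{m-1})H_L.$$
Since $m\ge2$ and $H_L$ has constant term zero, comparing coefficients gives
$$\beta(M_1)=1,\qquad \gamma(M)=\gamma(M_1)+\beta(L).$$
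Here $\beta(L)\geq1$ by (F3). Contracting an independent set preserves nullity, and deleting a non-coloop lowers it by one, so
$$\nu(M)=\nu(M_1)=\nu(L)+1.$$

*Case 1: $M_1$ is simple.* By induction, $\gamma(M)>\gamma(M_1)\ge\nu(M_1)=\nu(M)$. The inequality is strict, and there is nothing more to prove.

*Case 2: $M_1$ is not simple.* Since $M_1$ is loopless and $M_1\setminus e_1=L$ is simple, $e_1$ is parallel in $M_1$ to some $c\in F$. Then $M_1/e_1$ has a loop, so $H_{M_1}=H_L$. Therefore $\beta(L)=1$ and
$$\gamma(M)-\nu(M)=\gamma(L)-\nu(L).$$
By induction this number is nonnegative, and if it is zero then $L$ is a polygon tree.

The circuits of $M_1$ through $e_1$ are $\{e_1,c\}$ and the sets $D-c+e_1$, where $D$ is a circuit of $L$ through $c$. Replacing $e_1$ by $S$ shows that $M$ is the parallel connection of $L$ with the circuit $S+c$, which has at least three elements. So $M$ is a polygon tree whenever $L$ is. ∎

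*Proof of Theorem B.* The implication (1)⇒(2) follows from (F1), and (2)⇒(3) is immediate.

**(3) implies (4).** Let $L_1,\dots,L_q$ be the components of $M$. Then
$$\sum_i h_it^{r-i}=\prod_{j=1}^q\bigl(\beta(L_j)\,t+\gamma(L_j)\,t^2+\cdots\bigr),$$
and every $\beta(L_j)$ is a positive integer. The lowest nonzero coefficient gives $\prod_j\beta(L_j)=h_s=h_0=1$, so every $\beta(L_j)$ equals $1$. Since $M$ is simple, $h_1=n-r$. The next coefficient now gives
$$\sum_j\gamma(L_j)=h_{s-1}=h_1=n-r=\sum_j\nu(L_j).$$
By Proposition 4, equality holds term by term, and every $L_j$ is a polygon tree.

**(4) implies (1).** Suppose a component is built from a coloop $e_0$ by attaching circuits $C_1,\dots,C_k$, in that order, at elements $c_1,\dots,c_k$. Each attachment raises the nullity by one, so the component has nullity $k$.

Put $N_i=C_i-c_i$. Order the component by listing $e_0$ first, then the elements of $N_1$, then those of $N_2$, and so on. Then $c_i=\min C_i$, so the $N_i$ are $k$ pairwise disjoint broken circuits. Concatenating these orders over all components gives $n-r$ pairwise disjoint broken circuits of $M$. Theorem A applies. ∎

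## 4. Proof of Theorem C

The matroid of $\mathcal A$ is simple. By (F4), $\mathbf C(\mathcal A)$ has the same Hilbert series as the Stanley–Reisner ring of $\Delta$. So it has dimension $r$ and the same $h$-vector as $\Delta$.

By (F1), condition (1) implies (2), and (2) makes this $h$-vector symmetric, which gives (3).

Assume (3), and choose an order for which $\Delta$ is a complete intersection. By Theorem A and Lemma 2, its Stanley–Reisner ideal is generated by $n-r$ monomials. By (F4), this ideal is an initial ideal of $I$. Choose $n-r$ elements of $I$ with these leading monomials. They form a Gröbner basis, so they generate $I$. Since $I$ has height $n-r$, condition (1) follows. ∎
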